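\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\shco}{\mathrm{sc}}
\newcommand{\spshco}{\mathrm{sc}^{\mathrm{sp}}}
\newcommand{\voct}{v_{\mathrm{oct}}}
\newcommand{\vtet}{v_{\mathrm{tet}}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}
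\newcommand{\basegraph}{%
\draw (0,2)--(-1.4,1.4)--(-1.4,-1.4)--(0,-2)--(1.4,-1.4)--(1.4,1.4)--(0,2)--(0,-2);
\draw (0,-.6)--(1.4,-.6);
\foreach \x/\y in {-1.4/.6,0/.6,0/-.6,1.4/-.6} {\fill (\x,\y) circle (1.8pt);}
\filldraw[fill=white] (0,2) circle (4pt); \filldraw[fill=white] (0,-2) circle (4pt);
\node[above] at (0,2.1) {$S_+$}; \node[below] at (0,-2.1) {$S_-$};
\node[left] at (-1.4,.6) {$p_1$}; \node[right] at (1.4,-.6) {$p_2$};}

\title{Corks of Mazur type with prescribed shadow-complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{4-manifolds, corks, exotic pairs, shadow-complexity}
\subjclass[2020]{Primary 57R55, 57K40; Secondary 57K32, 57R65}

\begin{document}

\begin{abstract}
For every positive integer $n$ we construct infinitely many corks of Mazur type whose shadow-complexity and special shadow-complexity are both exactly $n$. This removes the gap between the bounds $2n$ and $O(n^{3/2})$ in a theorem of Naoe, and it determines which integers are complexities of corks. For $n\geq2$ the same corks give exotic pairs of $4$-manifolds with boundary whose special shadow-complexity lies between $n$ and $n+2$.
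\end{abstract}

\maketitle

\section{Introduction}

A \emph{shadow} of a $4$-manifold with boundary is a locally flat simple polyhedron onto which the manifold collapses \cite{Tur}. Counting true vertices leads to Costantino's \emph{shadow-complexity} $\shco$ \cite{Cos06}. Allowing only shadows whose regions are disks leads to the \emph{special shadow-complexity} $\spshco$. The main source of lower bounds is the inequality
\begin{equation}\label{eq:CT}
\vtet\|Y\|\leq 2\voct\,\shco(Y)
\end{equation}
of Costantino and Thurston \cite[Theorem 3.37]{CT}, which holds for every closed oriented $3$-manifold $Y$. Here $\|Y\|$ is the Gromov norm, and $\vtet$ and $\voct=3.6638\ldots$ are the volumes of the regular ideal tetrahedron and octahedron.

Corks account for the exotic phenomena of dimension four: two homeomorphic closed simply-connected smooth $4$-manifolds differ by regluing a contractible piece \cite{CFHS,Mat}. The first cork, found by Akbulut \cite{Akb}, is described by a symmetric link of two unknots. Corks of this kind are said to be of \emph{Mazur type}.

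Naoe showed that an acyclic $4$-manifold of shadow-complexity zero is a ball \cite{N0}, and found infinite families of corks of complexity one and two \cite{N1}. In \cite[Theorem 1.1]{N2} he constructed, for each $n$, infinitely many corks of Mazur type with
\[
2n\leq\spshco\leq O(n^{3/2}).
\]
Boundary sums give corks whose shadow-complexity is known up to a constant factor, as Ruberman observed \cite[Remark 3.7]{N2}, but these are not presented as corks of Mazur type. We obtain exact values, for both complexities and for every $n$.

\begin{theorem}\label{thm:main}
For every positive integer $n$ there is an infinite family $\{C_{n,k}\}_{k=1}^\infty$ of mutually non-homeomorphic corks of Mazur type such that
\[
\shco(C_{n,k})=\spshco(C_{n,k})=n.
\]
If $n\geq2$, then also $\shco(\partial C_{n,k})=\spshco(\partial C_{n,k})=n$.
\end{theorem}

Together with \cite{N0}, this shows that the complexities of corks are precisely the positive integers. The cases $n=1,2$ go back to \cite{N1}, and we include them because they fit the same construction. Lemmas \ref{lem:cork}, \ref{lem:upper}, \ref{lem:lower} and \ref{lem:casson} give the cork property, the upper bound, the lower bound and the infiniteness, in that order.

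The links in \cite{N2} are two-bridge links, and the upper and lower bounds there come from two different shadows. Our links bound two disks meeting in three clasps. They are symmetric because a neighborhood of these disks is half of a genus two Heegaard splitting of $S^3$. A single shadow then gives both bounds. Up to two of its regions have small gleams, so the criterion of Ishikawa and Koda \cite{IK} used in \cite{N2} does not apply. We show instead that these regions together cost less than $2\voct$, the volume carried by one vertex.

The complexity of a pair of manifolds is the larger of their two complexities. The following replaces the bounds $2n$ and $O(n^{3/2})$ for exotic pairs in \cite{N2} by bounds that differ by a constant. We do not determine the exact value here.

\begin{corollary}\label{cor:pairs}
For every $n\geq2$ there are infinitely many exotic pairs $(W,W')$ of $4$-manifolds with boundary such that
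\[
n\leq\shco(W,W')\leq n+1\qquad\text{and}\qquad n\leq\spshco(W,W')\leq n+2.
\]
\end{corollary}

\section{Preliminaries}

Manifolds are compact, oriented and smooth. We write $\ii=\sqrt{-1}$.

\subsection{Corks}
A \emph{cork} is a contractible $4$-manifold with an involution of its boundary that extends to no self-diffeomorphism.

Let $K_1\cup K_2\subset S^3$ be a link of two unknots, with meridians $\mu_1$ and $\mu_2$. Let $C$ be the $4$-manifold obtained by dotting $K_1$ and giving $K_2$ the framing $0$. We draw Legendrian fronts in the solid torus $S^3\setminus K_1\subset S^1\times S^2$ in Gompf's standard form \cite[Chapter 11]{GS}, so that $\mu_1$ is a horizontal line with $\tb=\rot=0$.

\begin{definition}\label{def:mazur}
The manifold $C$ is a \emph{cork of Mazur type} if
\begin{enumerate}
\item an orientation-preserving involution of $S^3$ exchanges $K_1$ and $K_2$;
\item $\lk(K_1,K_2)=\pm1$;
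\item $K_2$ is isotopic in $S^3\setminus K_1$ to a Legendrian knot with $\tb\geq1$.
\end{enumerate}
\end{definition}

These conditions imply the ones used in \cite{N2}. By (2), $C$ is contractible. By (1), $\partial C$ has an involution $\tau$ that exchanges $\mu_1$ and $\mu_2$. Let $W_f$ and $W'_f$ be obtained from $C$ by attaching an $f$-framed $2$-handle along $\mu_1$ and along $\mu_2$, respectively. We recall the argument of Akbulut--Matveyev \cite{AM} and Akbulut--Yasui \cite{AY}.

\begin{proposition}\label{prop:AM}
Assume \textup{(1)--(3)}. For $f\leq-1$, the manifolds $W_f$ and $W'_f$ are homeomorphic but not diffeomorphic. In particular, $(C,\tau)$ is a cork.
\end{proposition}

\begin{proof}
They are homeomorphic because $\tau$ extends to a homeomorphism of $C$ \cite{Fre}. Since $\mu_2$ bounds a cocore, $H_2(W'_f)$ is generated by an embedded sphere.

Stabilize $K_2$ until $\tb=1$, and stabilize $\mu_1$ exactly $|f|-1$ times, always with the same sign. This makes $W_f$ a Stein surface. A generator $h$ of $H_2(W_f)$ has $h^2=f$ and $\langle c_1,h\rangle=\rot(\mu_1)\pm\rot(K_2)$. For a suitable sign of the stabilizations, $|\langle c_1,h\rangle|\geq|f|-1$. A sphere representing $h$ would contradict the adjunction inequality $h^2+|\langle c_1,h\rangle|\leq-2$ \cite[Theorem 11.4.7]{GS}.
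\end{proof}

\subsection{Shadows}
A \emph{simple polyhedron} is a compact polyhedron locally modelled on the cone over the complete graph on four vertices. The base of the cone is allowed, and it gives boundary points. Points corresponding to the apex are \emph{true vertices}. The components of the nonsingular part are \emph{regions}. A simple polyhedron is \emph{special} if its regions are open disks.

A \emph{shadow} of a $4$-manifold $M$ is a properly embedded, locally flat simple polyhedron onto which $M$ collapses. It is also called a shadow of $\partial M$. The least number of true vertices of a shadow, or of a special shadow, is denoted by $\shco$, or by $\spshco$. Thus $\shco(\partial M)$ is the smallest, and $\spshco(M)$ the largest, of the four numbers attached to $M$ and $\partial M$.

\subsection{Gleams}\label{sec:gleams}
We use Turaev's reconstruction \cite{Tur,CT} in the following form. Let $T$ be the complete graph on four vertices, drawn on a $2$-sphere in $\partial B^4$. Its neighborhood in that sphere is its \emph{ribbon}. Take $n$ copies of $(B^4,T)$, called \emph{tetrahedra}. Join their vertices in pairs by $1$-handles, through which the edges and ribbons run, so that the result is connected and oriented. The edges close up to a link $\mathcal L$. Attach a $2$-handle along each component $R$ of $\mathcal L$, with framing differing from the ribbon by $g_R\in\frac12\Z$ full twists. The resulting manifold has a special shadow with $n$ true vertices. Its regions correspond to the components $R$, and $g_R$ is the \emph{gleam} of $R$.

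We may attach these handles a few at a time. This gives two operations on trivalent ribbon graphs, as in D.~Thurston \cite{DT}. Neither changes the $4$-manifold.
\begin{itemize}
\item \emph{Truncation.} Join a vertex to a new tetrahedron. The vertex is replaced by a small triangle. The six edges of the new tetrahedron correspond to the three sides of the triangle and the three edges leaving it.
\item \emph{Unzipping.} Join the two distinct ends of an edge $e$ by a $1$-handle so that $e$ closes up, and attach a $2$-handle along $e$ with gleam $g$. The two handles cancel. The edge is replaced by two parallel strands with $g$ full twists, and the ribbon of each strand also acquires $g$ full twists.
\end{itemize}

\subsection{Shadow-complexity and volume}
Assign a complex number $\ell_R$ to every region of a special shadow with $n\geq1$ true vertices. In each tetrahedron, number the faces of $T$ from $1$ to $4$. Let $ij$ be the edge between the faces $i$ and $j$, and let $\ell_{ij}$ be the number assigned to its region. Put $c_{ij}=\cosh\ell_{ij}$ and $s_{ij}=\sinh\ell_{ij}$. Let $\mathcal G$ be the symmetric matrix with diagonal entries $1$ and other entries $-c_{ij}$. For $\{i,j,k,h\}=\{1,2,3,4\}$ put
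\begin{align*}
Q&=-\det\mathcal G,\qquad
\Delta_{ijk}=c_{ij}^2+c_{ik}^2+c_{jk}^2+2c_{ij}c_{ik}c_{jk}-1,\\
N_{ij}&=c_{ik}c_{ih}+c_{jk}c_{jh}+c_{ij}(c_{ik}c_{jh}+c_{ih}c_{jk})-s_{ij}^2c_{kh}.
\end{align*}
Jacobi's identity gives $N_{ij}^2+s_{ij}^2Q=\Delta_{ijk}\Delta_{ijh}$. Define $\theta_{ij}$ by
\begin{equation}\label{eq:theta}
\cos\theta_{ij}=\frac{N_{ij}}{\sqrt{\Delta_{ijk}\Delta_{ijh}}},\qquad
\sin\theta_{ij}=\frac{s_{ij}\sqrt Q}{\sqrt{\Delta_{ijk}\Delta_{ijh}}},
\end{equation}
with positive square roots and $\theta_{ij}=0$ at the origin. For small positive lengths, the $\theta_{ij}$ are the dihedral angles of the truncated hyperideal tetrahedron with edge lengths $\ell_{ij}$; see \cite{LY}. They continue analytically along paths in the set $\Omega$ where no $Q$ and no $\Delta_{ijk}$ vanishes. Let $\Theta_R$ be the sum of the $\theta_{ij}$ over all edges of all tetrahedra that belong to $R$, and put
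\[
\Phi_R=\Theta_R+2\ii g_R\ell_R .
\]
Changing the signs of all gleams amounts to complex conjugation, so the sign convention for gleams will not matter.

The next proposition combines the geometry of shadows from \cite{CT,Cos07} with the volume formulas of Neumann--Zagier \cite{NZ} and Hodgson \cite{Hod}. Complex Gram matrices were used in a similar way by Wong and Yang \cite{WY}.

\begin{proposition}\label{prop:volume}
Divide the regions into \emph{fixed} and \emph{free} ones, and fix the gleams of the former. Suppose that a path in $\Omega$ starts at the origin and has the following properties.
\begin{enumerate}
\item Along the path, $\ell_R=0$ for all free $R$.
\item Its endpoint is a nondegenerate solution of the equations $\Phi_R=2\pi$ in the unknowns $\ell_R$, where $R$ runs over the fixed regions, and these $\ell_R$ have nonzero real parts.
\item The number $J=\re\int\sum_{R}(\Phi_R-2\pi)\,d\ell_R$ is greater than $-2\voct$.
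\end{enumerate}
If all free gleams are large enough in absolute value, then the reconstructed manifold $M$ satisfies $\vtet\|\partial M\|>2(n-1)\voct$. Hence $\shco(\partial M)=n$.
\end{proposition}

\begin{proof}
For free $R$, put $\varepsilon_R=1/g_R$ and write the equation $\Phi_R=2\pi$ as $2\ii\ell_R=\varepsilon_R(2\pi-\Theta_R)$. By (2) and the implicit function theorem, for small $\varepsilon_R$ the equations of \emph{all} regions have a solution near the given endpoint. It has $\ell_R=O(\varepsilon_R)$ for free $R$. These $\ell_R$ are nonzero, because $\Theta_R$ vanishes with $\ell_R$. Extend the path to this solution by a segment. Since $g_R\ell_R^2=O(\varepsilon_R)$, the integral in (3) changes by an arbitrarily small amount. It therefore suffices to prove that $\vtet\|\partial M\|\geq2n\voct+J$ for any path in $\Omega$ from the origin to a point where $\Phi_R=2\pi$ and $\ell_R\notin\pi\ii\Z$ for all $R$.

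Let $E$ be the exterior of $\mathcal L$, so that $\partial M$ is a Dehn filling of $E$. It consists of $n$ copies of the exterior of $T$, glued along pairs of pants. The sphere containing $T$ cuts each copy into two truncated tetrahedra with their edges removed. For small positive $\ell_R$, realize both as hyperideal tetrahedra with edge lengths $\ell_{ij}$. This gives a hyperbolic structure on $E$. At the origin it becomes the complete structure, of volume $2n\voct$ \cite{CT}. The meridian of $R$ has complex length $u_R=2\ell_R$, and the ribbon contributes a rotation by $\Theta_R$. So the filling curve has complex length $w_R=\ii\Theta_R-2g_R\ell_R=\ii\Phi_R$.

The holonomy continues analytically along the path, as follows. Equip the space of complex $2\times2$ matrices with the quadratic form $\det$. The unit normals to the truncation planes are four matrices $v_1,\dots,v_4$ with Gram matrix $\mathcal G$. As long as $Q\neq0$ they can be continued, uniquely up to $v_i\mapsto Av_iB$ with $A,B\in\mathrm{SL}_2(\C)$. Sending the meridian of the edge $ij$ to $v_iv_j^{-1}$, which has trace $-2c_{ij}$, defines a representation of the group of the exterior of $T$. Its restriction to the pair of pants at the vertex $ijk$ is irreducible, because $\Delta_{ijk}\neq0$. Two irreducible representations of a pair of pants with the same boundary traces are conjugate by a unique element of $\mathrm{PSL}_2(\C)$. The pieces thus glue to a holomorphic family of representations $\rho\colon\pi_1(E)\to\mathrm{PSL}_2(\C)$, and the formulas for $u_R$ and $w_R$ persist. At the endpoint, each filling curve has trace $\pm2$ and commutes with a meridian of trace different from $\pm2$. So it is trivial, and $\rho$ factors through $\pi_1(\partial M)$.

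The form $\sum\Phi_R\,d\ell_R$ is closed by the Schl\"afli formula. We may therefore perturb the path so that no meridian has trace $\pm2$ except at the origin. Hodgson's formula for the volume along a path of representations (\cite{Hod}; see also \cite{PP}) states that
\[
d\Vol(\rho)=\frac12\sum_R\bigl(\re w_R\;d\im u_R-\re u_R\;d\im w_R\bigr).
\]
The sign is the one that gives the Schl\"afli formula for real lengths. The right side equals $\sum_R\bigl(\re(\Phi_R\,d\ell_R)-d(\re\ell_R\,\re\Phi_R)\bigr)$. Hence $\Vol(\rho)=2n\voct+J$ at the endpoint. Finally, the volume of a representation that factors through a Dehn filling equals its volume on the filled manifold, and this is at most $\vtet\|\partial M\|$ \cite{Fra}. The last assertion of the proposition follows from \eqref{eq:CT}.
\end{proof}

\section{The corks $C_{n,k}$ and lemmas}

In $\R^3\subset S^3$, with coordinates $(x,y,z)$, consider the rectangles
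\[
D_1=[-2,2]\times\{0\}\times[-3,-1],\qquad A_j=\{\xi_j\}\times[-3,3]\times[-2,0],
\]
where $(\xi_0,\xi_1,\xi_2)=(0,-1,1)$. Put $K_1=\partial D_1$ and $\alpha_j=\partial A_j$. The $\alpha_j$ are parallel meridians of $K_1$, and each $A_j$ meets $D_1$ in one clasp. Mark the points
\[
p_1=(-1,1,0),\quad q_1=(0,1,0),\quad q_2=(0,-1,0),\quad p_2=(1,-1,0).
\]
Let $\beta_1\cup\beta_2$ be a trivial (that is, boundary-parallel) tangle in the half-space $z\geq0$ with these four endpoints, where $\beta_i$ joins $p_i$ to $q_1$ or $q_2$. Join $A_0,A_1,A_2$ by bands along $\beta_1$ and $\beta_2$ to form a disk $D_2$, and put $K_2=\partial D_2$. By adding half twists to the bands, we always arrange that an orientation of $K_2$ induces
\begin{equation}\label{eq:signs}
\lk(K_1,\alpha_0)=\lk(K_1,\alpha_2)=1,\qquad \lk(K_1,\alpha_1)=-1 .
\end{equation}

Replace the dotted circle $K_1$ by two balls $S_\pm$ at $(0,\pm3,0)$. The $\alpha_j$ become three arcs from $S_-$ to $S_+$ in the plane $z=0$. With $\beta_1$ and $\beta_2$ they form a trivalent graph $G$, in which $S_\pm$ count as vertices. Figure \ref{fig}(a) shows the planar case, where $\beta_i$ is the segment $p_iq_i$.

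\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8,font=\small]
\begin{scope}
\basegraph
\draw (-1.4,.6)--(0,.6);
\node[right] at (0,.6) {$q_1$}; \node[left] at (0,-.6) {$q_2$};
\node[above] at (-.7,.6) {$\beta_1$}; \node[below] at (.7,-.6) {$\beta_2$};
\node[left] at (-1.4,-1) {$\alpha_1$}; \node[right] at (1.4,1) {$\alpha_2$};
\node[right] at (0,1.3) {$\alpha_0$};
\node at (0,-3.2) {(a)};
\end{scope}
\begin{scope}[xshift=5.2cm]
\basegraph
\draw[white,line width=3pt] (0,-1.28)--(0,-1.52);
\draw (-1.4,.6)--(-.9,.6)--(-.9,-1.4)--(.4,-1.4)--(.4,-1)--(.12,-1);
\draw (-.12,-1)--(-.4,-1)--(-.4,.6)--(0,.6);
\node[right] at (0,.6) {$q_1$}; \node[above right] at (0,-.6) {$q_2$};
\node at (0,-3.2) {(b)};
\end{scope}
\begin{scope}[xshift=10.4cm]
\basegraph
\draw[white,line width=3pt] (0,-.16)--(0,.16);
\draw (-1.4,.6)--(0,.6); \draw (-.7,.6)--(.7,-.6);
\fill (-.7,.6) circle (1.8pt); \fill (.7,-.6) circle (1.8pt);
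\node[right] at (0,.6) {$q_1$}; \node[left] at (0,-.6) {$q_2$};
\node[above] at (-.7,.6) {$e_1$}; \node[below] at (.7,-.6) {$e_2$};
\node at (.7,-.1) {$\sigma_0$};
\node at (0,-3.2) {(c)};
\end{scope}
\end{tikzpicture}
\caption{The graphs for (a) $n=1,2$, (b) $n=3$ and (c) $n\geq4$.}
\label{fig}
\end{figure}

We choose the arcs according to $n$.

\smallskip
\noindent\underline{Case $n=1,2$.} Take the planar arcs. For $n=1$, fix the band along $\beta_2$ to have the single half twist that joins $\alpha_0$ and $\alpha_2$ by a positive crossing.

\smallskip
\noindent\underline{Case $n=3$.} Starting from the planar arcs, insert one full twist between $\beta_1$ and the edge $q_2S_-$, so that $\beta_1$ passes over that edge and returns under it (Figure \ref{fig}(b)). Slide the undercrossing along $\alpha_0$, past $q_2$, until it disappears at $q_1$. Now $\beta_1$ passes over $\alpha_0$ and under $\beta_2$, once each. So $\beta_1\cup\beta_2$ is a trivial tangle in $z\geq0$, as required.

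\smallskip
\noindent\underline{Case $n\geq4$.} Join the midpoints $e_1,e_2$ of the planar arcs by a segment $\sigma_0$ passing over $\alpha_0$ (Figure \ref{fig}(c)). The two arcs and $\sigma_0$ form an unknotted letter H in $z\geq0$, with crossbar $\sigma_0$. For $j=0,\dots,n-5$, truncate one end of $\sigma_j$ and then unzip $\sigma_j$ with a gleam $m_j$. The result is again an unknotted H, and its crossbar $\sigma_{j+1}$ is the side of the new triangle opposite to $\sigma_j$. Finally unzip $\sigma_{n-4}$ with a gleam $m_{n-4}$, which gives a trivial tangle. The two parities of $2m_{n-4}$ pair the endpoints differently, and we choose one for which $p_1$ is not joined to $p_2$. All parities are fixed from now on.

\smallskip
We first take the $|m_j|$ large. We then add a large number of negative full twists to both bands, or only to the band along $\beta_1$ if $n=1$. The lemmas below determine how large these numbers must be. Let $C_{n,k}$ be the manifold given by the dotted circle $K_1$ and the $0$-framed circle $K_2$, after $k$ further negative full twists are added to the band along $\beta_1$.

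\begin{lemma}\label{lem:cork}
The manifold $C_{n,k}$ is a cork of Mazur type.
\end{lemma}

\begin{proof}
Both $K_1$ and $K_2$ bound disks. We check the conditions of Definition \ref{def:mazur}.

(1) The disks $D_1$ and $D_2$ meet in three clasps. A regular neighborhood $V$ of their union consists of two balls $B_1,B_2$ and three $1$-handles, where $D_i\cap B_i$ is a flat hexagon and each $1$-handle contains one clasp. Choose coordinates on each $1$-handle in which it is $\{x^2+y^2\leq4,\ |z|\leq2\}$ and
\[
D_1=\{y=0,\ |x|\leq1,\ z\leq1\},\qquad D_2=\{x=0,\ |y|\leq1,\ z\geq-1\}.
\]
Orient the disks so that the three handles appear in the same cyclic order along $K_1$ and $K_2$. On each handle, exactly one of the two rotations $(x,y,z)\mapsto(\pm y,\pm x,-z)$ carries the oriented $D_1$ to the oriented $D_2$. Since the cyclic orders agree, these three rotations extend to a diffeomorphism $B_1\to B_2$ that matches the hexagons. Using its inverse on $B_2$, we obtain an orientation-preserving involution of $V$ that exchanges $K_1$ and $K_2$. It has six fixed points on the genus two surface $\partial V$, so it is hyperelliptic there.

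The complex $D_1\cup D_2$ collapses onto the union of $\beta_1\cup\beta_2$ and an unknotted tree in $z\leq0$. The exterior of $V$ is therefore homeomorphic to the exterior of a trivial tangle, which is a handlebody. A hyperelliptic involution of a genus two surface extends to an involution of every handlebody that the surface bounds \cite{BH}. This gives the involution of $S^3$.

(2) By \eqref{eq:signs}, $\lk(K_1,K_2)=1$.

(3) Represent $\alpha_0,\alpha_1,\alpha_2$ by three horizontal lines in the front. A Legendrian Reidemeister move of type I creates a cusp at each end of $\beta_i$, directed upward or downward as we wish. Choose one of each kind, and approximate $\beta_i$ by a Legendrian arc joining them. Delete the two cusps and insert two vertical translates of this arc. The result is an oriented band sum along $\beta_i$. Each cusp of the arc gives two cusps and one positive crossing, which cancel in $\tb$. All other new crossings cancel in pairs. So each band increases the total writhe minus half the number of cusps by one, and we obtain $\tb=2$.

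Stabilizing the arc adds a negative full twist to the band and does not change this count. Thus all sufficiently negative twistings of the two bands are realized with $\tb(K_2)=2$. For $n=1$, start instead from three lines of which two cross once, and use only the band along $\beta_1$. Again $\tb(K_2)=2$.
\end{proof}

We next construct the shadow. The regions created by unzipping $\beta_1$, $\beta_2$ and the $\sigma_j$ will be the free ones. There will be a fixed region $K$, which contains the core of the $2$-handle along $K_2$, and for $n\geq3$ a second fixed region $\gamma$. Table \ref{tab:types} defines three types of tetrahedra.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|c|c|c|}\hline
edge&$12$&$13$&$14$&$23$&$24$&$34$\\ \hline\hline
type I&$\gamma$&$K$&$K$&$K$&free&$K$\\ \hline
type II&$\gamma$&$K$&$K$&free&free&free\\ \hline
type III&$\gamma$&$K$&free&free&$K$&$K$\\ \hline
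\end{tabular}
\smallskip
\caption{The regions to which the edges belong.}
\label{tab:types}
\end{table}

\begin{lemma}\label{lem:upper}
The manifold $C_{n,k}$ has a special shadow with $n$ true vertices. For $n\geq2$ it has the following properties.
\begin{itemize}
\item If $n=2$, each tetrahedron has one free edge and five edges in $K$, and $g_K=0$.
\item If $n=3$, there are two tetrahedra of type \textup{I} and one of type \textup{III}, and $g_\gamma=-g_K=\pm1$.
\item If $n\geq4$, there are two tetrahedra of type \textup{I} and two of type \textup{II}, all edges of the others are free, and $g_\gamma=-g_K=\pm\frac12$.
\end{itemize}
\end{lemma}

\begin{proof}
We obtain $C_{n,k}$ from $(B^4,G)$ by unzipping $\beta_1$ and $\beta_2$, joining $S_+$ to $S_-$ by a $1$-handle, and attaching a $2$-handle along the resulting circle $K_2$. By Section \ref{sec:gleams}, it is enough to build $G$ from $T$ by $n-1$ truncations and some unzippings. The edges that lie on the $\alpha_j$ belong to $K$.

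For $n=2$, contracting the triangle $S_+p_1q_1$ turns $G$ into $T$. One tetrahedron contains $\beta_1$ and the other contains $\beta_2$.

For $n=1$, unzip $\beta_2$ first. The two edges at $S_-$ that are involved then cross once. Rotating the ball $S_-$ removes this crossing and leaves $T$ itself.

For $n=3$, replace the full twist in Figure \ref{fig}(b) by an edge $\gamma=ww'$, with $w$ adjacent to $p_1,S_-$ and $w'$ adjacent to $q_1,q_2$. This graph is planar, and unzipping $\gamma$ with one of the gleams $\pm1$ recovers $G$. Contracting the triangles $wp_1S_-$ and $w'q_1q_2$ gives $T$. Reading off the sides and outgoing edges, we see that the two triangles have types I and III. The remaining tetrahedron has type I.

For $n\geq4$, replace the crossing in Figure \ref{fig}(c) by an edge $\gamma=ww'$, with $w$ adjacent to $e_1,q_1$ and $w'$ adjacent to $e_2,q_2$. This graph is planar, and unzipping $\gamma$ with one of the gleams $\pm\frac12$ restores the crossing. Contract the triangles $we_1q_1$ and $w'e_2q_2$, both of type II. The first becomes a vertex that forms a triangle with $p_1$ and $S_+$. This triangle has type I, and contracting it leaves a tetrahedron of type I. The construction of $G$ uses $n-4$ more truncations, and these involve only free edges.

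It remains to compute $g_K$. With the blackboard ribbons, the $\alpha_j$ form a $0$-framed unlink, and any band sum of them inherits the framing $0$. Unzipping $\gamma$ adds $g_\gamma$ twists to the ribbon of $\alpha_0$, and nothing else changes the ribbons of the $\alpha_j$. So the framing $0$ of $K_2$ corresponds to $g_K=-g_\gamma$ for $n\geq3$, and to $g_K=0$ for $n=2$.
\end{proof}

The free gleams are large in absolute value by construction. The lower bound is thus a question about the fixed regions alone, and the answer is the same for all $n\geq4$.

\begin{lemma}\label{lem:lower}
If $n\geq2$, then $\vtet\|\partial C_{n,k}\|>2(n-1)\voct$.
\end{lemma}

\begin{proof}
We verify the hypotheses of Proposition \ref{prop:volume}. Write $\ell=\ell_\gamma$, $\lambda=\ell_K$, $a=\cosh\ell$ and $b=\cosh\lambda$, and set the free lengths equal to zero.

\smallskip
\noindent\underline{Case $n=2$.} Let $\lambda$ be real, with $1\leq b\leq\frac32$. Then $Q=8b^2(b+1)$, and every $\Delta_{ijk}$ is positive. By \eqref{eq:theta}, $\Phi_K=8\theta+2\theta'$, where
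\[
\cos\theta=\frac1{\sqrt{2b-1}},\qquad \cos\theta'=1-\frac{2(b-1)}{(b+1)(2b-1)}.
\]
Both angles have positive derivative for $b>1$, and $\theta=\pi/4$ at $b=\frac32$. So $\Phi_K=2\pi$ has a nondegenerate solution with $b<\frac32$, and hence with $\lambda<1$. Along the real segment, $J\geq-2\pi\lambda>-2\pi>-2\voct$.

\smallskip
\noindent\underline{Case $n\geq3$.} By complex conjugation we may assume that $g_\gamma>0$. Put $S=\theta^\I_{13}+\theta^\I_{14}+\theta^\I_{23}+\theta^\I_{34}$, where superscripts indicate types. Lemma \ref{lem:upper} gives
\begin{align*}
n=3:&\quad \Phi_\gamma=2\theta^\I_{12}+\theta^\III_{12}+2\ii\ell,&
\Phi_K&=2S+2\theta^\III_{13}+\theta^\III_{34}-2\ii\lambda,\\
n\geq4:&\quad \Phi_\gamma=2\theta^\I_{12}+2\theta^\II_{12}+\ii\ell,&
\Phi_K&=2S+4\theta^\II_{13}-\ii\lambda .
\end{align*}
Each $\Delta_{ijk}$ is one of
\[
4,\quad 4b^2,\quad (a+b)^2,\quad (b+1)^2(2b-1),\quad (a+1)(a-1+2b^2).
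\]
The determinants are $Q^\I=(b+1)P$, $Q^\II=4(2ab+b^2+1)$ and $Q^\III=F_+F_-$, where
\[
P=2ab(b+1)+5b^2-b^3-(b-1)a^2,\qquad F_\pm=a+3b\pm b(a-b).
\]
Let $(a_0,b_0)$ be the point in Table \ref{tab:values}, with corresponding lengths $(\ell_0,\lambda_0)$. We shall find a solution $(a_*,b_*)$ near it, and we shall use the path
\[
(1,1)\to(a_0,1)\to(a_0,\tfrac54)\to(a_0,b_0)\to(a_*,b_*).
\]
The first part is straight in the coordinate $\ell$, and the others are straight in $(a,b)$.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|}\hline
&$n=3$&$n\geq4$\\ \hline\hline
$a_0$&$0.981-1.789\ii$&$2.348-1.329\ii$\\
$b_0$&$1.2499+0.0507\ii$&$1.2515+0.0093\ii$\\ \hline
$\ell_0$&$1.44018-1.11512\ii$&$1.66896-0.54606\ii$\\
$\lambda_0$&$0.69678+0.06724\ii$&$0.69527+0.01236\ii$\\ \hline
$\theta^\I_{12}$&$1.32613-0.95617\ii$&$1.45180-0.43420\ii$\\
$\theta^\I_{13}$&$0.49795+0.21263\ii$&$0.44085+0.09003\ii$\\
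$\theta^\I_{14}$&$0.51542+0.26776\ii$&$0.47015+0.10935\ii$\\
$\theta^\I_{23}$&$0.54574+0.25013\ii$&$0.48897+0.10321\ii$\\
$\theta^\I_{34}$&$0.64288-0.21029\ii$&$0.77346-0.14631\ii$\\
$\theta^\III_{12}$ or $\theta^\II_{12}$&$1.40112-0.96789\ii$&$1.41677-0.40045\ii$\\
$\theta^\III_{13}$ or $\theta^\II_{13}$&$0.53490+0.28609\ii$&$0.48110+0.09572\ii$\\
$\theta^\III_{34}$&$0.67527-0.21909\ii$&\\ \hline
$|\partial_a\Phi_\gamma|,\ |\partial_b\Phi_\gamma|$&$1.68,\ 1.73$&$1.28,\ 1.61$\\
$|\partial_a\Phi_K|,\ |\partial_b\Phi_K|$&$0.60,\ 10.2$&$0.47,\ 10.0$\\ \hline
\end{tabular}
\smallskip
\caption{Values at $(a_0,b_0)$. The first two rows are exact. The others are given to within two units of the last digit.}
\label{tab:values}
\end{table}

\smallskip
\noindent\emph{Step 1: from $(1,1)$ to $(a_0,1)$.} Here $Q=8(a+1)$ and $|\ell|^2<3.32$, so the path stays in $\Omega$. In every type, $\tan(\theta_{12}/2)=\sinh(\ell/2)$. Thus $0<\re\theta_{12}<\pi$ for $\ell\neq0$, and $d\theta_{12}/d\ell=\sech(\ell/2)$. The coefficient of $\ell^{2j}$ in $\sech(\ell/2)$ is at most $4/\pi^{2j+1}$ in absolute value. Summing the tail of the series, we get
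\[
U:=\int_0^{\ell_0}\theta_{12}\,d\ell=\frac{\ell_0^2}2-\frac{\ell_0^4}{96}+\frac{\ell_0^6}{2304}+\eta,\qquad|\eta|<0.005.
\]
For $n=3$ the contribution to $J$ is $\re(3U+\ii\ell_0^2-2\pi\ell_0)>-4.34$. For $n\geq4$ it is $\re(4U+\frac\ii2\ell_0^2-2\pi\ell_0)>-4.76$.

\smallskip
\noindent\emph{Step 2: from $(a_0,1)$ to $(a_0,\frac54)$.} Now $\lambda$ runs over $[0,\log2]$. Put $\hat Q=Q/\kappa^2$ and $\hat N_{ij}=N_{ij}/\kappa$, where $\kappa=b(b+1)$ for types I and III and $\kappa=2b$ for type II. On an edge in $K$ we have $\tan\theta_{ij}=\sinh\lambda\cdot\hat Q^{1/2}/\hat N_{ij}$. Explicitly,
\begin{gather*}
\hat Q^\I=\tfrac2b\,a+\tfrac{5-b}{b+1}-\tfrac{b-1}{b^2(b+1)}\,a^2,\qquad
\hat Q^\II=\tfrac2b\,a+1+\tfrac1{b^2},\\
\hat Q^\III=\tfrac{2(3+b^2)}{b(b+1)^2}\,a+\tfrac{9-b^2}{(b+1)^2}-\tfrac{b-1}{b^2(b+1)}\,a^2,\\
\hat N^\I_{13}=a+b-1+\tfrac1b,\qquad \hat N^\I_{14}=a+2-b,\qquad \hat N^\II_{13}=a+\tfrac1b,\\
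\hat N^\I_{23}=\tfrac{1+b^2}{b(b+1)}\,a+\tfrac{1+2b-b^2}{b+1},\qquad
\hat N^\III_{13}=\tfrac{1+b^2}{b(b+1)}\,a+\tfrac{3-b^2}{b+1},\\
\hat N^\I_{34}=b+1-\tfrac{b-1}b\,a,\qquad
\hat N^\III_{34}=\tfrac{b^2+3}{b+1}-\tfrac{b-1}b\,a .
\end{gather*}
The coefficients of $1$, $a$ and $a^2$ are all monotone on $1\leq b\leq\frac54$. Evaluating them at the two ends gives the rectangles in Table \ref{tab:boxes}. The extreme moduli and arguments on these rectangles show that $\re(\hat Q^{1/2}/\hat N_{ij})$ is at least $r$ for $ij\neq34$ and at least $r'$ for $ij=34$.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|}\hline
&$n=3$&$n\geq4$\\ \hline\hline
$\hat Q$&$[2.88,4.13]-\ii[2.33,3.58]$&$[5.15,6.70]-\ii[1.68,2.66]$\\
$\hat N_{ij},\ ij\neq34$&$[1.53,2.04]-\ii[1.62,1.79]$&$[3.00,3.40]-\ii[1.21,1.33]$\\
$\hat N_{34}$&$[1.80,2.25]+\ii[0,0.36]$&$[1.53,2.25]+\ii[0,0.27]$\\ \hline
$r,\ r'$&$0.58,\ 0.67$&$0.60,\ 0.93$\\ \hline
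\end{tabular}
\smallskip
\caption{Bounds for the edges in $K$ when $a=a_0$ and $1\leq b\leq\frac54$.}
\label{tab:boxes}
\end{table}

In particular, the path stays in $\Omega$, and the angles in $K$ are principal arctangents. For $\re\zeta>0$ we have $\cot(2\re\arctan\zeta)=(1-|\zeta|^2)/(2\re\zeta)$, and hence $\re\arctan\zeta\geq\arctan\re\zeta$. Since $\arctan t\geq t-t^3/3$ for $t\geq0$,
\[
\int_0^{\log2}\arctan(r\sinh\lambda)\,d\lambda\geq\phi(r):=\frac r4-\frac{r^3}{44}.
\]
The gleam term is purely imaginary on this part of the path. So the contribution to $J$ is at least
\begin{align*}
8\phi(0.58)+3\phi(0.67)-2\pi\log2&>-2.75&&(n=3),\\
10\phi(0.60)+2\phi(0.93)-2\pi\log2&>-2.48&&(n\geq4).
\end{align*}

We must also follow the branch of $\theta_{12}$. Note that $\re\theta$ cannot lie in $\pi\Z$ unless $\sin^2\theta\in(-\infty,0]$. We have $\sin^2\theta_{12}=(a_0^2-1)\kappa^2\hat Q/(\Delta_{123}\Delta_{124})$, and the denominator is a product of four numbers $a_0+t$ with $1\leq t\leq\frac{17}8$. Table \ref{tab:boxes} then gives $|\arg\sin^2\theta_{12}|<1.2$. Hence, at $(a_0,\frac54)$, all the angles in $\Phi_\gamma$ and $\Phi_K$ have real part in $(0,\pi)$.

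\smallskip
\noindent\emph{Step 3: existence of the solution.} Let $\mathcal D$ be the bidisk $|a-a_0|\leq0.3$, $|b-b_0|\leq0.1$. It contains $(a_0,\frac54)$. On $\mathcal D$ we have $|a|\leq3$, $|b|\leq1.36$ and $|b-1|\leq0.36$. Thus $|\partial_aP|<8.6$ and $|\partial_bP|<51$, while $|P(a_0,b_0)|>14.9$. So $P$ does not vanish on $\mathcal D$, and its argument differs from its value at the center by less than $0.55$. In the same way, the argument changes by less than $0.55$ for $b-1$, by less than $0.1$ for $b$ and $b+1$, and by less than $0.27$ for each of
\[
a\pm1,\quad a+b,\quad 2b-1,\quad a-1+2b^2,\quad Q^\II\ \ (n\geq4),\quad F_\pm\ \ (n=3).
\]
Therefore $\mathcal D\subset\Omega$. Each $\sin^2\theta_{ij}=s_{ij}^2Q/(\Delta_{ijk}\Delta_{ijh})$ is a monomial in these factors. After common factors are cancelled, the changes of argument add up to at most $2.16$ in every case. At the center, $|\arg\sin^2\theta_{ij}|<0.9$ by Table \ref{tab:values}. Since $2.16+0.9<\pi$, all the angles have real part in $(0,\pi)$ throughout $\mathcal D$.

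This identifies the branches at $(a_0,b_0)$ with those in Table \ref{tab:values}, where $\sqrt Q$ has positive real part. The entries of that table are evaluations of \eqref{eq:theta} and of its differential
\[
d\theta_{ij}=\frac{\frac12N_{ij}\,d\log(\Delta_{ijk}\Delta_{ijh})-dN_{ij}}{s_{ij}\sqrt Q}.
\]
Adding the entries, we find that at $(a_0,b_0)$
\begin{gather*}
|\Phi_\gamma-2\pi|<0.001,\qquad 1.25<|\partial_a\Phi_\gamma|<1.75,\qquad|\partial_b\Phi_\gamma|<1.75,\\
|\Phi_K-2\pi|<0.001,\qquad |\partial_a\Phi_K|<0.62,\qquad 9.5<|\partial_b\Phi_K|<10.5 .
\end{gather*}

On $\mathcal D$ we have $\im\ell<0$ and $|\im\lambda|<\frac12$. So $\Phi_\gamma+1$ and $\Phi_K+1$ have positive real parts. Recall Carath\'eodory's inequality: the Taylor coefficients of a function $\psi$ with positive real part on the unit disk are at most $2\re\psi(0)$ in absolute value, apart from the constant term. Apply it on the complex lines through the center of $\mathcal D$. It shows that $\Phi_\gamma$ and $\Phi_K$ differ from their first-order Taylor polynomials by at most
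\begin{equation}\label{eq:rem}
\frac{15\epsilon^2}{1-\epsilon},\qquad\text{where }\epsilon=\max\Bigl(\frac{|a-a_0|}{0.3},\frac{|b-b_0|}{0.1}\Bigr).
\end{equation}

Consider the smaller bidisk $|a-a_0|\leq0.003$, $|b-b_0|\leq0.0005$, on which \eqref{eq:rem} is less than $0.00152$. We compare the map $(\Phi_\gamma-2\pi,\Phi_K-2\pi)$ with the diagonal part of its differential at the center. On the face $|a-a_0|=0.003$, the first components differ by less than
\[
0.001+1.75\cdot0.0005+0.00152<1.25\cdot0.003.
\]
On the face $|b-b_0|=0.0005$, the second components differ by less than
\[
0.001+0.62\cdot0.003+0.00152<9.5\cdot0.0005.
\]
The linear homotopy between the two maps thus has no zero on the boundary, and our holomorphic map has degree one. So it has exactly one zero $(a_*,b_*)$ in the smaller bidisk, and this zero is nondegenerate.

\smallskip
\noindent\emph{Step 4: from $(a_0,\frac54)$ to $(a_*,b_*)$.} On the segment to $(a_0,b_0)$ we have $|\sinh\lambda|>0.74$. Its length is less than $t_0$, where $t_0=0.051$ for $n=3$ and $t_0=0.01$ for $n\geq4$. By \eqref{eq:rem}, its contribution to $J$ is at most
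\[
\frac1{0.74}\int_0^{t_0}\Bigl(0.001+10.5\,t+\frac{15(10t)^2}{1-10t}\Bigr)dt
\]
in absolute value. This is less than $0.168$ for $n=3$ and less than $0.002$ for $n\geq4$. On the last segment $|\Phi_R-2\pi|<0.01$, and the contribution is less than $0.001$ in absolute value. Altogether,
\begin{align*}
J&>-4.34-2.75-0.17=-7.26&&(n=3),\\
J&>-4.76-2.48-0.01=-7.25&&(n\geq4).
\end{align*}
Since $2\voct>7.32$, Proposition \ref{prop:volume} applies.
\end{proof}

As in \cite{N1,N2}, we distinguish the members of a family by the Casson invariant.

\begin{lemma}\label{lem:casson}
The absolute value of the Casson invariant of $\partial C_{n,k}$ is positive and strictly increasing in $k$.
\end{lemma}

\begin{proof}
Take a thin torus around $\alpha_1$, and remove from it a disk through which the band along $\beta_1$ leaves. The result is a genus one surface $\Sigma$ disjoint from $K_1\cup K_2$. Its boundary encircles the band. Adding $d$ full twists to the band changes $Y=\partial C_{n,k}$ by $(-1/d)$-surgery along $\partial\Sigma$.

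For curves $u,v$ disjoint from $K_1\cup K_2$, linking numbers in $Y$ are given by
\[
\lk_Y(u,v)=\lk(u,v)-\lk(u,K_1)\lk(v,K_2)-\lk(u,K_2)\lk(v,K_1).
\]
A meridian and a longitude of $\alpha_1$ form a basis of $H_1(\Sigma)$. By \eqref{eq:signs}, their linking numbers with $(K_1,K_2)$ are $(0,1)$ and $(-1,0)$. Up to transposition, the Seifert matrix of $\Sigma$ is $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ in $S^3$, so it is $\left(\begin{smallmatrix}0&2\\1&0\end{smallmatrix}\right)$ in $Y$. The Alexander polynomial of $\partial\Sigma\subset Y$ is therefore $-2t+5-2t^{-1}$, whose second derivative at $1$ is $-4$. By the surgery formula, the Casson invariant is an affine function of $k$ with slope $\pm2$. The claim follows once the initial twisting of the band is negative enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:cork} and \ref{lem:casson}, the $C_{n,k}$ are mutually non-homeomorphic corks of Mazur type. Lemma \ref{lem:upper} gives $\spshco(C_{n,k})\leq n$. For $n\geq2$, Lemma \ref{lem:lower} and \eqref{eq:CT} give $\shco(\partial C_{n,k})\geq n$, so all four complexities equal $n$. For $n=1$, the manifold is acyclic and is not a ball, so $\shco(C_{1,k})\geq1$ by \cite{N0}.
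\end{proof}

\section{Complexity of exotic pairs}

Fix $n\geq2$ and $C=C_{n,1}$. For $f\leq-1$, let $(W_f,W'_f)$ be the exotic pair of Proposition \ref{prop:AM}. Its intersection form is $\langle f\rangle$, so different values of $f$ give different pairs. Corollary \ref{cor:pairs} follows from the next two lemmas.

\begin{lemma}
We have $\spshco(W_f)\leq n+1$, $\shco(W'_f)\leq n$ and $\spshco(W'_f)\leq n+2$.
\end{lemma}

\begin{proof}
In the construction of Lemma \ref{lem:upper}, truncate the vertex $p_1$ of $G$ and join $S_+$ to $S_-$. The part of $\alpha_1$ outside the new triangle is now a single edge. Unzipping it with gleam $0$ splits off a parallel copy of $\alpha_1$, which is $\mu_1$. Attaching the remaining handles gives a special shadow of $W_f$ with $n+1$ true vertices.

For $W'_f$ we argue as in \cite[Section 4.3]{N2}. The curve $\mu_2$ bounds a cocore over a point of the region $K$. So a shadow of $W'_f$ is obtained by attaching a disk along a small circle in that region, which creates no vertex. The only region that is not a disk is then an annulus. A $(0\to2)$-move across this annulus makes the shadow special and adds two vertices.
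\end{proof}

\begin{lemma}
If $|f|$ is large, then $\shco(W_f)\geq n$ and $\shco(W'_f)\geq n$.
\end{lemma}

\begin{proof}
Let $Z$ be the exterior of $\mu_2$ in $\partial C$. The manifold $\partial W_f\cong\partial W'_f$ is the Dehn filling of $Z$ with slope $f$. The Gromov norm does not increase under Dehn filling, so $\|Z\|\geq\|\partial C\|$. Moreover, the norms of the fillings along distinct slopes converge to $\|Z\|$. This follows from geometrization, the hyperbolic Dehn filling theorem \cite{WT}, and the additivity of the norm along spheres and incompressible tori \cite{Som}. Lemma \ref{lem:lower} now gives $\vtet\|\partial W_f\|>2(n-1)\voct$ for large $|f|$, and \eqref{eq:CT} finishes the proof.
\end{proof}

\end{document}
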